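\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{enumitem}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmq}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Ai}{\operatorname{Ai}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Dispersion inside strictly convex domains: a short proof]{Dispersion for the Schr\"odinger equation inside strictly convex domains: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

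\begin{abstract}
We give a short proof of the dispersion estimate of Ivanovici and Planchon for the semiclassical Schr\"odinger equation on a compact manifold with strictly convex boundary: the spectrally localized Dirichlet kernel is $O(h^{-d}(h/|t|)^{d/2-1/4})$, uniformly up to the boundary. We do not build a parametrix for the Green function. A blow-up argument at the scale of the wavelength reduces the estimate to the decay of some approximate solutions, whose initial data need only be known to leading order. Near glancing these are superpositions of Melrose--Taylor quasimodes, and one stationary phase turns them into perturbations of the one-dimensional Airy model.
\end{abstract}

\maketitle

\section{Introduction}

Let $(\Omega,g)$ be a compact smooth Riemannian manifold of dimension $d\ge2$ with nonempty smooth boundary. We assume that $\partial\Omega$ is strictly convex, meaning that its second fundamental form is positive definite, and we study the semiclassical Schr\"odinger equation
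\begin{equation}\label{SE}
(ih\partial_t-h^2\Delta_g)v=0\ \text{ in }\Omega,\qquad v|_{\partial\Omega}=0 .
\end{equation}
We write $P=-h^2\Delta_g$ for the Dirichlet realization and $U(t)=e^{itP/h}$ for the flow of \eqref{SE}.

On a manifold without boundary, the kernel of $U(t)f(P)$ is $O(h^{-d}(h/|t|)^{d/2})$ for small $t$ and $f\in C_0^\infty(0,\infty)$, see \cite{BGT}. For an arbitrary boundary, Strichartz estimates with a loss were obtained in \cite{BSS}, using time intervals on which a wave packet is reflected at most once. Near a strictly convex boundary, a ray with angle of incidence $\sqrt\gamma$ is reflected about $t/\sqrt\gamma$ times before time $t$, and swallowtail caustics form. Their effect on the wave equation was determined in \cite{ILP14} for the Friedlander model and in \cite{ILLP} in general; the Neumann problem is treated along the same lines in \cite{IS}. For \eqref{SE}, Ivanovici \cite{Iv} proved dispersion with a loss of $1/4$ in the model, and showed that this loss is attained. The general case is the following recent theorem of Ivanovici and Planchon \cite{IP}, of which we give a new proof.

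\begin{thm}\label{main}
Let $f\in C_0^\infty(0,\infty)$. There are $C,T_0,h_0>0$ such that, for $0<h<h_0$ and $0<|t|\le T_0$,
\begin{equation}\label{disp}
\|U(t)f(P)\|_{L^1(\Omega)\to L^\infty(\Omega)}\le Ch^{-d}\min\Big(1,\Big(\frac h{|t|}\Big)^{\frac d2-\frac14}\Big).
\end{equation}
\end{thm}

\begin{rmq}
Taking for $f$ the square of the spectral cutoff in \cite[Theorem 1.1]{IP} gives the estimate stated there, for every position of the source. The version in physical time follows on replacing $t$ by $t/h$. The exponent is optimal by \cite[Theorem 1]{Iv}.
\end{rmq}

The proof in \cite{IP} adapts the parametrix of \cite{ILLP}, which reproduces a localized Dirac mass modulo $O(h^\infty)$. This requires the inversion of a Fourier integral operator, a separate construction with gallery modes for sources very close to the boundary, and a comparison of local and global spectral cutoffs. The reflected waves are then estimated through the Taylor expansion of the generating function of Melrose's canonical transformation. Three observations allow us to omit all these steps.

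First, it is enough to test the kernel. If \eqref{disp} fails, we rescale by $h$ around a maximum point and obtain a nonconstant bounded function on $\R^d$. An approximate solution that decays as in \eqref{disp} and is initially concentrated at this point removes a piece of the Fourier support of the limit, and only the leading term of its initial data matters. Transverse rays already exclude a maximum at distance $O(h)$ from the boundary, since an odd function that does not depend on the normal variable is zero. Second, at a larger distance, one contour deformation shows that the reflected waves are initially negligible, with no condition on the size of this distance relative to $h^{2/3}$. Third, we keep the quasimodes in Airy form and integrate first in the tangential frequency. The geometry then enters through a single function, of which we use only the signs and sizes of the first derivatives. The swallowtails never have to be located.

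Apart from textbook material, the only input is the local existence of Airy quasimodes for the Helmholtz equation, due to Melrose and Taylor \cite{Me,MT} (Theorem \ref{MT} below). It is also the starting point of \cite{ILLP,IP}. We borrow several ideas. Summing quasimodes over the Airy zeros and applying Poisson's formula comes from \cite{ILLP,ILP21}. The dyadic decomposition in the angle, the use of modes for small angles and of reflections for large ones, and the rescaling by the number of reflections come from \cite{ILP14,Iv,IP}; Lemma \ref{A3} is a variant of \cite[Lemma 2.21]{ILP14}. Avoiding the Airy zeros by a complex shift goes back to Eskin \cite{Es}. Blow-up proofs of linear a priori estimates are classical, see \cite{Si,AG}, and Grieser \cite{Gr} disposed of the layer of width $h$ for eigenfunctions by another soft argument, the maximum principle.

\begin{rmq}
Since we argue by contradiction, $C$ and $T_0$ are not effective. We also do not recover the finer bounds of \cite[Section 3]{IP}, which depend on the distance from the source to the boundary.
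\end{rmq}

The paper is organized as follows.
\begin{itemize}[leftmargin=5.5mm]
\item Section \ref{sec2} contains the blow-up argument and the construction of the test solutions, first in transverse directions and then near glancing.
\item Section \ref{sec3} proves the decay of the reflected waves and completes the proof of Theorem \ref{main}.
\item Appendix \ref{app} proves the two estimates on degenerate oscillatory integrals used in Section \ref{sec3}.
\end{itemize}

We write $A\lesssim B$ for $A\le CB$ with a uniform constant, and $A\sim B$ if also $B\lesssim A$. A function is $O_\infty(c)$ if it is $O(c)$ together with each of its derivatives in the integration variables. An \emph{amplitude} is a function that is $O_\infty(1)$ and supported in a fixed compact set. We fix $\chi_0\in C^\infty(\R)$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. We freely use stationary phase with parameters \cite[Section 7.7]{Ho} and van der Corput's lemma \cite[Chapter VIII]{St}: if $|\phi^{(k)}|\ge c$ on an interval, with $\phi'$ monotone when $k=1$, then $|\int e^{i\lambda\phi}B|\lesssim(c\lambda)^{-1/k}(\|B\|_\infty+\|B'\|_1)$ on that interval.

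\section{A construction of test solutions}\label{sec2}

\subsection{Reduction by blow-up}
We begin with a standard lemma, proved by the method of \cite{CGT}.

\begin{lemma}\label{mult}
For $f\in C_0^\infty(0,\infty)$ and $h\le1$, we have $\|U(t)f(P)\|_{L^1\to L^\infty}\lesssim h^{-d}$, and $f(P)$ is uniformly bounded on $L^1$ and on $L^\infty$.
\end{lemma}

\begin{proof}
Elliptic regularity and the Sobolev inequality on balls of radius $h$ show that $(1+P)^{-d}$ has norm $O(h^{-d/2})$ from $L^2$ to $L^\infty$, hence also from $L^1$ to $L^2$. This gives the first bound. Next, write $f(\tau^2)=\sum_{j\ge0}f_j(\tau)$, where $f_j$ is even, $\hat f_j$ is supported in $[-2^j,2^j]$, and $|f_j(\tau)|\lesssim2^{-jd}(1+\tau^2)^{-d}$. By finite speed of propagation for the Dirichlet wave equation, $f_j(\sqrt P)\delta_z$ is supported in a ball of radius $2^jh$. Its $L^2$ norm is $O(2^{-jd}h^{-d/2})$, so its $L^1$ norm is $O(2^{-jd/2})$. We sum over $j$ and use the symmetry of the kernel.
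\end{proof}

From now on we assume that Theorem \ref{main} fails for some $f$, which we may take real. By Lemma \ref{mult} and complex conjugation, there are sequences $h\to0$, $t_*\to0^+$ and $z''\in\Omega$, with $t_*/h\to\infty$, such that
\begin{equation}\label{contra}
u=U(-t_*)f(P)\delta_{z''}\quad\text{satisfies}\quad \frac{\|u\|_\infty}{\mathcal D}\to\infty,\qquad \mathcal D=h^{-d}\Big(\frac h{t_*}\Big)^{\frac d2-\frac14}\ge1 .
\end{equation}
We omit the index of the sequence and pass to subsequences freely. All limits refer to this sequence, and all statements hold far enough along it.

Let $z'$ be a maximum point of $|u|$, with $z'\to z_0$. We use coordinates $z=(x,y)\in\R\times\R^{d-1}$ centered at $z_0$, with $g(z_0)=\mathrm{Id}$ and dual variables $\theta=(\xi,\eta)$, and we write $z'=(a,y')$. If $z_0\in\partial\Omega$, we take boundary normal coordinates with $x>0$ in $\Omega$, and set $\ell=\lim a/h\in[0,\infty]$. Otherwise we set $\ell=\infty$.

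Since $u$ is spectrally localized, Lemma \ref{mult} gives $\|P^{\pm1}u\|_\infty\lesssim\|u\|_\infty$. By the $W^{2,p}$ estimates for the Dirichlet problem on balls of radius $h$, the functions
\[
u(z'+hZ)/\|u\|_\infty,\qquad (P^{-1}u)(z'+hZ)/\|u\|_\infty,\qquad Z=(X,Y),
\]
are uniformly bounded and uniformly Lipschitz. They converge locally uniformly on $\{X>-\ell\}$ to bounded functions $u_\infty$ and $w_\infty$, with $|u_\infty(0)|=1$ and $-\Delta w_\infty=u_\infty$. If $\ell<\infty$, then $u_\infty$ vanishes on $\{X=-\ell\}$, and we extend it to $\R^d$ as an odd function with respect to the reflection $Z^*=(-2\ell-X,Y)$. In all cases,
\begin{equation}\label{nonconst}
u_\infty\in L^\infty(\R^d)\ \text{ is not constant.}
\end{equation}
This is clear if $\ell<\infty$. If $\ell=\infty$, it holds because the Laplacian of a bounded function on $\R^d$ cannot be a nonzero constant.

\begin{dfn}\label{test}
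A \emph{test solution with profile} $V\in L^1(\R^d)$ is a sequence of smooth functions $v(t,z)$, $0\le t\le t_*$, supported in our chart, such that
\begin{enumerate}[label=(T\arabic*),leftmargin=11mm]
\item $v|_{\partial\Omega}=0$ and $(ih\partial_t+P)v=O(h^\infty)$ uniformly;
\item $\|v(t_*)\|_\infty\lesssim\mathcal D$;
\item $h^dv(0,z'+hZ)$, extended by zero, converges to $V$ in $L^1(\R^d)$.
\end{enumerate}
\end{dfn}

\begin{lemma}\label{orth}
If $V$ is the profile of a test solution, then $\int u_\infty\overline V\,dZ=0$.
\end{lemma}

\begin{proof}
By (T1) and Duhamel's formula, $U(t_*)v(0)=v(t_*)+O(h^\infty)$ in $L^2$. Lemma \ref{mult} and (T2) then give
\[
\langle u,v(0)\rangle=\langle f(P)\delta_{z''},v(t_*)\rangle+O(h^\infty)=O(\mathcal D).
\]
Divide by $\|u\|_\infty$ and use (T3) and \eqref{contra}.
\end{proof}

We will contradict \eqref{nonconst} by showing that $\supp\hat u_\infty\subset\{0\}$. This can be done one frequency at a time, with no uniformity in the test solution. For each frequency we fix a small $\eps>0$, work in $|z|<\eps$, and use the cutoff $\chi_\eps(z)=\chi_0(3|z|/\eps)$.

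\subsection{The transverse directions}

\begin{lemma}\label{free}
Let $b$ be an amplitude in a bounded convex open set $\mathcal B\subset\R^d$, on which
\[
\varphi(\theta)=t|\theta|^2+w\cdot\theta+O_\infty\big(\eps(t+|w|)\big),\qquad t\ge0,\ w\in\R^d .
\]
If $\eps$ is small, then $I=\int e^{i\varphi/h}b\,d\theta$ is $O((h/t)^{d/2})$. If $|w|\ge Ct$, with $C$ depending only on $\mathcal B$, then $|I|\lesssim_M(1+|w|/h)^{-M}$ for all $M$.
\end{lemma}

\begin{proof}
If $|w|\ge Ct$, then $|\nabla\varphi|\gtrsim|w|$ and $\varphi=O_\infty(|w|)$, and we integrate by parts. Otherwise $\varphi/t$ is $O_\infty(1)$ with Hessian at least $\mathrm{Id}$, and stationary phase applies.
\end{proof}

\begin{prop}\label{transv}
The function $u_\infty$ does not depend on $X$. Moreover, $z_0\in\partial\Omega$ and $a/h\to\infty$.
\end{prop}

\begin{proof}
Let $\theta_0=(\xi_0,\eta_0)$ with $\xi_0\ne0$, and let $\theta$ vary in a small ball around $\theta_0$. The hypersurface $\{x=0\}$ is noncharacteristic, so geometrical optics provides real phases $\phi^\pm(z,\theta)$ and symbols $q^\pm$ near $z=0$ such that
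\[
(P-|\theta|^2)(e^{i\phi^\pm/h}q^\pm)=O(h^\infty),\qquad \phi^\pm=\pm x\xi+y\cdot\eta+O(|z|^2),\qquad \phi^\pm|_{x=0}=y\cdot\eta,\qquad q^\pm|_{x=0}=1 .
\]
For a smooth $b$ compactly supported in the ball, set
\[
v^\pm(t,z)=(2\pi h)^{-d}\int e^{\frac ih(t|\theta|^2+\phi^\pm(z,\theta)-\phi^+(z',\theta))}q^\pm\,b(\theta)\,d\theta .
\]
We take $v=\chi_\eps v^+$ if $z_0$ is an interior point, and $v=\chi_\eps(v^+-v^-)$ otherwise. With $w^\pm=(\pm x-a,y-y')$, the phases are
\[
t|\theta|^2+w^\pm\cdot\theta+O_\infty\big((|z|+|z'|)|w^\pm|\big).
\]
For $v^-$ we used that $\phi^--\phi^+=-2x\xi+O(x|z|)$, and that $x$ and $|z-z'|$ are at most $|w^-|$ when $x,a\ge0$. Lemma \ref{free} gives (T2). It also shows that $v^\pm$ and $h\nabla v^\pm$ are $O(h^\infty)$ on $\supp\nabla\chi_\eps$, which gives (T1). Finally it bounds $h^dv^\pm(0,z'+hZ)$ by $C(1+|w^\pm|/h)^{-d-1}\le C(1+|Z|)^{-d-1}$. By dominated convergence, (T3) holds with $V=\check b$, the inverse Fourier transform of $b$, if $\ell=\infty$, and with $V=\mathbf 1_{X>-\ell}\,(\check b(Z)-\check b(Z^*))$ if $\ell<\infty$.

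In both cases Lemma \ref{orth} reads $\int_{\R^d}u_\infty\overline{\check b}=0$. Hence $\supp\hat u_\infty\subset\{\xi=0\}$, and since $u_\infty$ is bounded it does not depend on $X$. If $\ell<\infty$, it is also odd, hence zero. If $z_0$ is an interior point, any coordinate can play the role of $x$, and $u_\infty$ is constant. Both conclusions contradict \eqref{nonconst}.
\end{proof}

\subsection{Quasimodes and Airy functions}
It remains to treat the glancing frequencies $(0,\eta_0)$, and we fix $\eta_0\neq0$. Strict convexity is used only through the next result. It is \cite[Theorem 2.1]{ILLP}, where a proof based on \cite{Me} and on \cite{MT} is given, with the variables $(\eta,\omega)$ there replaced by $(\eta/h,\alpha/h^{2/3})$.

\begin{thm}[Melrose--Taylor]\label{MT}
Near $(z,\eta,\alpha)=(0,\eta_0,0)$ there are smooth real functions $\psi(z,\eta,\alpha)$, $\zeta=\alpha-xe(z,\eta,\alpha)$ and $E(\eta,\alpha)$, and functions $p_0,p_1$ depending on $h$ and bounded in $C^\infty$, such that
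\begin{itemize}[leftmargin=5.5mm]
\item $e>0$, $\partial_y\psi(0,\eta_0,0)=\eta_0$, $\det\partial_y\partial_\eta\psi\ne0$, $|p_0|\gtrsim1$, and $p_1=0$ on $\{x=0\}$;
\item $|d_z\psi|_g^2+\zeta|d_z\zeta|_g^2=E$ and $\langle d_z\psi,d_z\zeta\rangle_g=0$ where $\zeta\ge0$;
\item uniformly for $x\ge0$ and $\alpha\ge0$, we have $(P-E)G=O(h^\infty)$, where
\[
G(z,\eta,\alpha)=e^{i\psi/h}\big(p_0\Ai(-h^{-2/3}\zeta)+ih^{1/3}p_1\Ai'(-h^{-2/3}\zeta)\big).
\]
\end{itemize}
\end{thm}

At $z=0$ and for $\alpha\ge0$, the eikonal equations read $\partial_x\psi=0$ and $E=|\partial_y\psi|^2+\alpha e^2$. We take $\partial_y\psi(0,\eta,\alpha)$ as a new variable $\eta$, and divide $G$ by $(e^{i\psi/h}p_0)|_{z=0}$. This gives
\begin{equation}\label{norm}
\psi=y\cdot\eta+O_\infty(|z|^2),\qquad \zeta=\alpha-xe,\quad e\sim1,\qquad E=|\eta|^2+\alpha\,e(0,\eta,\alpha)^2,\qquad p_0|_{z=0}=1 .
\end{equation}
The equation for $G$ will only be used for $\alpha>0$ and $\eta$ near $\eta_0$. We may therefore modify and extend the functions elsewhere so that \eqref{norm} holds for all small $z,\alpha$ and all $\eta\in\R^{d-1}$, with $e=O_\infty(1)$.

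We now recall some facts on the Airy function, see \cite{Ol} and \cite[Lemma 1]{ILP21}. Let $-\omega_k$, $k\ge1$, be its zeros, and let $A_\pm(\omega)=e^{\mp i\pi/3}\Ai(e^{\mp i\pi/3}\omega)$, so that $\Ai(-\omega)=A_+(\omega)+A_-(\omega)$. We have $-A_+/A_-=e^{iL}$, where $L$ is a real analytic diffeomorphism from $\R$ onto $(0,\infty)$ with $L(\omega_k)=2\pi k$, and $L(\omega)-\frac43\omega^{3/2}-\frac\pi2$ is a symbol of order $-3/2$ on $[1,\infty)$. Poisson's formula in the variable $L$ reads
\begin{equation}\label{AP}
\mu:=\sum_{k\ge1}\frac{2\pi h^{2/3}}{L'(\omega_k)}\,\delta_{\alpha=h^{2/3}\omega_k}=\sum_{N\in\Z}e^{-iNL(h^{-2/3}\alpha)} .
\end{equation}
Since $1/L'(\omega_k)\sim\omega_{k+1}-\omega_k\lesssim1$, every interval $J$ satisfies
\begin{equation}\label{mass}
\mu(J)\lesssim|J|+h^{2/3}.
\end{equation}
Just above the real axis $|e^{iL}|<1$, so that
\begin{equation}\label{geom}
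\sum_{N\ge1}e^{iNL(\omega)}=\mathcal M(\omega+i0),\qquad \mathcal M(\omega)=\frac{e^{iL}}{1-e^{iL}}=-\frac{A_+(\omega)}{\Ai(-\omega)} .
\end{equation}
For $\Im\omega>0$, set $\Theta(\omega)=\frac23\Im\omega^{3/2}$. The asymptotic expansions of $\Ai$ give
\begin{equation}\label{airy}
|\Ai^{(j)}(-\omega)|\lesssim(1+|\omega|)^{\frac j2-\frac14}e^{\Theta(\omega)},\qquad |\mathcal M(\omega)|\lesssim\Big(1+\frac1{\Im\omega}\Big)e^{-2\Theta(\omega)} .
\end{equation}
For the second bound in the sector $\arg\omega\le\pi/3$, one uses $|e^{iL}|\sim e^{-2\Theta}$ and $|1-e^{iL}|\gtrsim\min(1,\Im\omega)$.

\subsection{The glancing test solutions}
Let $b(\eta,\alpha)$ be a smooth function compactly supported in $|\eta-\eta_0|<\eps$, $|\alpha|<\eps$. We write $\psi',\zeta'$ for the values of $\psi,\zeta$ at $z'$, and we set, for $|z|<\eps$ and $x\ge0$,
\begin{gather}
F(t,z;\alpha)=h^{-d-\frac13}\int e^{\frac ih(tE-\psi')}\,G(z,\eta,\alpha)\Ai(-h^{-2/3}\zeta')\,b(\eta,\alpha)\,d\eta,\notag\\
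v=\int F\,d\mu(\alpha),\qquad v_0=\int F\,d\alpha .\label{defv}
\end{gather}
The function $v$ is a sum of $O(1/h)$ terms, each of which vanishes on $\{x=0\}$ and solves \eqref{SE} modulo $O(h^\infty)$. The direct wave $v_0$ is the term $N=0$ in \eqref{AP}, and $v-v_0$ is the sum of the reflected waves.

Let $\gamma\ge h^{1/2}$ and $\alpha\le2\gamma$, so that $\zeta,\zeta'\le2\gamma$. We use the formula
\[
\Ai(-h^{-2/3}\zeta)=\frac1{2\pi h^{1/3}}\int e^{\frac ih(\sigma^3/3-\sigma\zeta)}\,d\sigma,
\]
its derivative, and its complex conjugate at $\zeta'$. The region $|\sigma|\ge2\sqrt\gamma$ contributes $O(h^\infty)$. With a cutoff $\chi^\flat\in C_0^\infty(-3,3)$ equal to $1$ on $[-2,2]$, we get
\begin{gather}
F=\frac1{4\pi^2h^{d+1}}\int e^{i\Phi/h}(p_0-\sigma p_1)\,b\,\chi^\flat\Big(\frac\sigma{\sqrt\gamma}\Big)\chi^\flat\Big(\frac s{\sqrt\gamma}\Big)\,d\sigma\,ds\,d\eta+O(h^\infty),\label{osc}\\
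\Phi=tE+\psi-\psi'+\frac{\sigma^3-s^3}3-\sigma\zeta+s\zeta' .\notag
\end{gather}

\begin{lemma}\label{direct}
The function $\chi_\eps v_0$ satisfies \emph{(T2)} and \emph{(T3)}, with a profile $V$ such that
\begin{equation}\label{profile}
\int V(X,Y)\,dX=\int e^{iY\cdot\eta}\,\frac{b(\eta,0)}{e(0,\eta,0)}\,d\eta .
\end{equation}
Moreover, $v_0$ and $h\nabla v_0$ are $O(h^\infty)$ on $\supp\nabla\chi_\eps$ for $0\le t\le t_*$.
\end{lemma}

\begin{proof}
We use \eqref{osc} with $\gamma=\eps$, and write
\[
\Phi=\Big[\frac{\sigma^3-s^3}3-(\sigma-s)\zeta'\Big]+\big[tE+\psi-\psi'-\sigma(\zeta-\zeta')\big].
\]
As a function of $(\sigma,\alpha)$, the first bracket has a single critical point, given by $\sigma=s$ and $\zeta'=s^2$, so that $\alpha=s^2+O_\infty(a)$. Its critical value is $0$, and its Hessian has signature $0$ and determinant $-(\partial_\alpha\zeta')^2=-1+O(a)$. The second bracket is $O_\infty(t+|z-z'|)$. The critical value $\varphi$ of $\Phi$ is therefore the value of the second bracket at this point, up to $O_\infty((t+|z-z'|)^2)$. We replace the small variable $s$ by $\xi=s\,e(0,\eta,s^2)$. By \eqref{norm},
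\[
\varphi=t|\theta|^2+(z-z')\cdot\theta+O_\infty\big((t+|z|+|z'|)(t+|z-z'|)\big).
\]
Stationary phase in $(\sigma,\alpha)$ gives $v_0=h^{-d}\int e^{i\varphi/h}\tilde b\,d\theta+O(h^\infty)$ with an amplitude $\tilde b$, and likewise for $h\nabla v_0$. When $h,t,z,z'\to0$, $\tilde b$ tends to $b_0(\theta)=(2\pi)^{-1}b(\eta,s^2)\,\partial s/\partial\xi$. We conclude by Lemma \ref{free} as in the proof of Proposition \ref{transv}. The profile is $V=\int e^{iZ\cdot\theta}b_0\,d\theta$, and \eqref{profile} follows from $2\pi b_0(0,\eta)=b(\eta,0)/e(0,\eta,0)$.
\end{proof}

Set $r=x+a+|y-y'|$. Then $r\ge|z-z'|$, and $r/h\ge a/h\to\infty$ by Proposition \ref{transv}.

\begin{lemma}\label{shift}
There is $C_0$, independent of $\eps$, such that for $r\ge C_0t\ge0$ and every $M$,
\[
|v-v_0|+h|\nabla(v-v_0)|\lesssim_Mh^{-d}(h/r)^M .
\]
\end{lemma}

\begin{proof}
By \eqref{AP} and \eqref{geom}, $v-v_0$ is the integral of $F$ against $\mathcal M(h^{-2/3}\alpha+i0)$ plus its integral against the conjugate distribution. We treat the first term. The second is obtained by shifting $\alpha$ in the opposite direction, and $h\nabla_z$ produces terms of the same form.

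We extend $\psi,e,E,p_0,p_1,b$ to complex $(\eta,\alpha)$ by their Taylor polynomials of degree $M$ in the imaginary directions. Let $n$ be a unit vector with $n\cdot(y-y')=|y-y'|$. For $0<\delta\le(h/r)^{1/2}$, let $J(\delta)$ be the integral defining $\int\mathcal M(h^{-2/3}\alpha)F\,d\alpha$, with the integrand evaluated at $(\eta+i\delta n,\alpha+i\delta)$. We must bound $J(0^+)$.

At such a point $\Im e=O(\delta)$. Hence the segment $\zeta_\tau=\alpha-\tau xe$, $0\le\tau\le1$, satisfies $\Im\zeta_\tau\ge\delta/2$ and $|\zeta_\tau|\lesssim\eps$. It follows that $\Im\sqrt{\zeta_\tau}\ge\Im\zeta_\tau/(2|\zeta_\tau|^{1/2})\gtrsim\delta/\sqrt\eps$, and for small $\eps$
\[
\Theta(\alpha)-\Theta(\zeta)=x\int_0^1\Im\big(e\sqrt{\zeta_\tau}\big)\,d\tau\ge\delta x .
\]
Similarly $\Theta(\alpha)-\Theta(\zeta')\ge\delta a$. By \eqref{norm}, $\Im(\psi-\psi')=\delta|y-y'|+O(\eps\delta r)$ and $\Im E=O(\delta)$. If $C_0$ is large, we obtain
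\[
-\Im(tE+\psi-\psi')+\Theta(\zeta)+\Theta(\zeta')-2\Theta(\alpha)\le-\delta r/2 .
\]
By \eqref{airy}, $h^{j/3}|\Ai^{(j)}(-h^{-2/3}\zeta)|\lesssim h^{1/6}|\zeta|^{-1/4}e^{\Theta(\zeta)/h}$. The integrand of $J(\delta)$, prefactor included, is thus bounded by a constant times
\[
h^{-d}\delta^{-1}|\zeta\zeta'|^{-1/4}e^{-\delta r/2h},
\]
and $|\zeta\zeta'|^{-1/4}$ has a bounded integral in $\Re\alpha$. Applying $\bar\partial$ to the integrand multiplies this bound by $O(\delta^Mr/h)$, because $\mathcal M$ and $\Ai$ are holomorphic and $\bar\partial(tE,\psi-\psi',\zeta,\zeta')=O(\delta^Mr)$. By the Cauchy--Riemann equations, $J'(\delta)$ is the integral of $\bar\partial$ terms and of real derivatives, and the latter integrate to zero. Therefore
\[
|J(\delta)|\lesssim h^{-d}\delta^{-1}e^{-\delta r/2h},\qquad |J'(\delta)|\lesssim h^{-d}\delta^{M-1}r/h .
\]
Integrating from $0$ to $\delta=(h/r)^{1/2}$ gives $|J(0^+)|\lesssim h^{-d}(h/r)^{M/2-1}$, and $M$ is arbitrary.
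\end{proof}

\section{Dispersion estimates for the reflected waves}\label{sec3}

In this section $t=t_*$. We treat the region not covered by Lemma \ref{shift}.

\begin{prop}\label{refl}
If $\eps$ is small enough, independently of $b$, then $|v-v_0|\lesssim\mathcal D$ for $r\le C_0t$.
\end{prop}

Let $\gamma_0=(h/t)^{1/2}$, so that $h^{1/2}\le\gamma_0\to0$, and let $\chi(A)=\chi_0(A)-\chi_0(2A)$, which is supported in $[\frac12,2]$. We split the integral $v-v_0=\int F\,(d\mu-d\alpha)$ by means of
\[
1=\chi_0(\alpha/\gamma_0)+\sum_{\gamma=2^j\gamma_0,\ j\ge1}\chi(\alpha/\gamma),
\]
where only $\gamma\le2\eps$ contributes. With $\mathcal F=h^{-d}(h/t)^{(d-1)/2}$, we will prove
\begin{gather}
\int_{\alpha\le2\gamma_0}|F|\,(d\mu+d\alpha)\lesssim\mathcal F\,\gamma_0^{1/2},\label{low}\\
\Big|\int\chi(\alpha/\gamma)F\,(d\mu-d\alpha)\Big|\lesssim\mathcal F\Big[\Big(\frac{h\gamma}t\Big)^{1/4}+\Big(\frac{ht}\gamma\Big)^{1/2}\Big].\label{high}
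\end{gather}
Both sums over $\gamma$ are geometric, and $(ht/\gamma_0)^{1/2}=t(h/t)^{1/4}$. The total is thus $O(\mathcal F(h/t)^{1/4})=O(\mathcal D)$, and Proposition \ref{refl} follows.

\subsection{Stationary phase in the tangential frequency}
Fix $\gamma\ge\gamma_0$ and let $\alpha\le2\gamma$. By the exponential decay of $\Ai$, we have $F=O(h^\infty)$ if $\alpha\le-\gamma$ or if $x+a\ge C\gamma$. We may therefore assume
\begin{equation}\label{xa}
-\gamma\le\alpha\le2\gamma,\qquad x+a\lesssim\min(\gamma,t).
\end{equation}
The phase in \eqref{osc} is $\Phi=\frac13(\sigma^3-s^3)-\alpha(\sigma-s)+tH(\eta;\alpha,x\sigma/t,as/t)$, where
\[
H(\eta;\alpha,s_1,s_2)=E+\frac{\psi-\psi'}t+s_1\,e(z,\eta,\alpha)-s_2\,e(z',\eta,\alpha).
\]
Here $\alpha,s_1,s_2$ are $O(\sqrt\eps)$. Since $|z-z'|\le C_0t$ and $z,z'\to0$, \eqref{norm} gives
\[
H=|\eta|^2+\eta\cdot\frac{y-y'}t+\alpha\,e(0,\eta,\alpha)^2+s_1\,e(z,\eta,\alpha)-s_2\,e(z',\eta,\alpha)+O_\infty(|z|+|z'|).
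\]
Thus $\partial_\eta^2H=2\,\mathrm{Id}+O(\sqrt\eps)$, and $H$ has a unique critical point in $\eta\in\R^{d-1}$. Its critical value $W(\alpha,s_1,s_2)$ is $O_\infty(1)$. The first derivatives of $W$ are those of $H$ at the critical point, so
\begin{equation}\label{W}
W_0:=\partial_\alpha W,\quad W_1:=\partial_{s_1}W,\quad W_2:=-\partial_{s_2}W\quad\text{are positive and }\sim1 .
\end{equation}
These bounds do not depend on $\eps$, and they are all that we shall use about the geometry. We set $c_j=W_j(0)$.

By stationary phase, the integral in $\eta$ equals $(h/t)^{(d-1)/2}e^{itW/h}$ times a factor that is $O_\infty(1)$, with no remainder. Indeed, a derivative of $H-W$ in a parameter vanishes at the critical point, so the factor $t/h$ that comes with it is removed by an integration by parts. We now rescale:
\[
\alpha=\gamma A,\quad(\sigma,s)=\sqrt\gamma\,(\Sigma,S),\quad \lambda=\frac{\gamma^{3/2}}h,\quad T=\frac t{\sqrt\gamma},\quad x_\gamma=\frac x\gamma,\quad a_\gamma=\frac a\gamma .
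\]
Then $\lambda\ge h^{-1/4}$, $\lambda T=\gamma t/h\ge1$, and $x_\gamma,a_\gamma$ are bounded. We obtain
\begin{gather}
F=\mathcal F\,\frac\gamma h\,I(A)+O(h^\infty),\qquad I(A)=\int e^{i\lambda\Psi}B(A,\Sigma,S)\,d\Sigma\,dS,\label{FI}\\
\Psi=\frac{\Sigma^3-S^3}3-A(\Sigma-S)+\frac T\gamma\,W\Big(\gamma A,\frac{x\sqrt\gamma}t\Sigma,\frac{a\sqrt\gamma}tS\Big),\label{Psi}
\end{gather}
where $B=O_\infty(1)$ is supported in $|\Sigma|,|S|\le3$. With the $W_j$ evaluated at the same point as $W$, we have $W_j=c_j+O_\infty(\sqrt\gamma)$ and
\begin{equation}\label{grad}
\partial_A\Psi=TW_0-\Sigma+S,\qquad \partial_\Sigma\Psi=\Sigma^2-A+x_\gamma W_1,\qquad \partial_S\Psi=A-S^2-a_\gamma W_2 .
\end{equation}

Let $m(A)=\min(|\partial_\Sigma\Psi|,|\partial_S\Psi|)$ at $(A,0,0)$. At $\Sigma=S=0$ these two derivatives are functions of $A$ with slopes $\mp1+O(\gamma)$, so $\{m\le\delta\}$ is contained in two intervals of length $O(\delta)$. Let $\kappa\le1$, and let $\nu$ be a measure on $[-1,4]$ with $\nu(J)\lesssim|J|+\kappa$ for all intervals $J$. Summing over the dyadic values of $m$, we find for each fixed $K\geq1$
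\begin{equation}\label{count}
\nu(\{m\le K\kappa\})\lesssim\kappa,\qquad\int_{m\ge K\kappa}m^{-1/2}\,d\nu\lesssim1 .
\end{equation}

\subsection{Case $\gamma=\gamma_0$: the sum over modes}
We prove \eqref{low}. By \eqref{xa},
\[
\frac{(x+a)^2}t\lesssim\min\Big(\frac h{t^2},t\Big)\le h^{1/3}.
\]
The derivatives of order at least two in $(\Sigma,S)$ of the last term of \eqref{Psi} are therefore $O((x+a)^2/(t\sqrt\gamma))=O(\lambda^{-1/3})$. Lemma \ref{cubic} applies with $\kappa=\lambda^{-1/3}$. Bounding the integral over the disc of radius $2K\kappa$ by its area, we get
\[
|I(A)|\lesssim\kappa^2+\lambda^{-5/6}\kappa^{-1/2}\lesssim\lambda^{-2/3}\ \text{ for all }A,\qquad |I(A)|\lesssim\lambda^{-1}m(A)^{-1/2}\ \text{ if }m(A)\ge K\kappa .
\]
Let $\nu$ be the image of $\gamma^{-1}(d\mu+d\alpha)$ under $\alpha\mapsto A$. By \eqref{mass}, $\nu(J)\lesssim|J|+\lambda^{-2/3}$, so \eqref{count} gives $\int|I|\,d\nu\lesssim\kappa\lambda^{-2/3}+\lambda^{-1}\lesssim\lambda^{-1}$. Since $\gamma^2/h=\sqrt\gamma\,\lambda$, this and \eqref{FI} prove \eqref{low}.

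\subsection{Case $\gamma>\gamma_0$ and $t\ll\sqrt\gamma$: the first reflection}
For $\gamma>\gamma_0$ we use \eqref{AP}. Set
\[
\mathcal L(A)=\lambda^{-1}L(\lambda^{2/3}A)=\tfrac43A^{3/2}+\tfrac\pi{2\lambda}+O_\infty(\lambda^{-2}),\qquad \Psi_N=\Psi-N\mathcal L(A).
\]
Modulo $O(h^\infty)$, the integral in \eqref{high} is $\mathcal F\sqrt\gamma\,\lambda\sum_{N\ne0}J_N$, where $J_N=\int e^{i\lambda\Psi_N}\chi(A)B\,dA\,d\Sigma\,dS$. As $\sqrt\gamma(\lambda T)^{-1/4}=(h\gamma/t)^{1/4}$ and $\sqrt\gamma(T/\lambda)^{1/2}=(ht/\gamma)^{1/2}$, it suffices to prove
\begin{equation}\label{goal}
\sum_{N\ne0}|J_N|\lesssim\lambda^{-1}\big[(\lambda T)^{-1/4}+(T/\lambda)^{1/2}\big].
\end{equation}

Assume first that $T\le T_1$, where $T_1$ is a small constant chosen before $\eps$. Suppose that $|\nabla\Psi_N|\le T_1|N|$ at a point of the support. The first formula in \eqref{grad} shows that $N$ is bounded, and that $\Sigma-S=-2N\sqrt A+O(T_1)$. The other two give $\Sigma^2+x_\gamma W_1=A+O(T_1)$ and $S^2+a_\gamma W_2=A+O(T_1)$. As $W_1,W_2>0$, this forces
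\[
N=\pm1,\qquad \Sigma=-N\sqrt A+O(T_1),\qquad S=N\sqrt A+O(T_1),\qquad x_\gamma+a_\gamma=O(T_1).
\]
Elsewhere, integration by parts gives a contribution $O((\lambda|N|)^{-\infty})$. We may thus assume that $N=\pm1$ and $x_\gamma+a_\gamma=O(T_1)$, and restrict to $N\Sigma\le-\frac12$, $NS\ge\frac12$. We move the bounded term $N\lambda(\mathcal L-\frac43A^{3/2})$ to the amplitude. The phase has a nondegenerate critical point in $(\Sigma,S)$, and stationary phase gives $J_N=\lambda^{-1}\int e^{i\lambda\phi(A)}\tilde B(A)\,dA+O(h^\infty)$, with an amplitude $\tilde B$ supported in $[\frac12,2]$ and
\begin{align*}
\phi'(A)&=TW_0+N\Big(\sqrt{A-x_\gamma W_1}+\sqrt{A-a_\gamma W_2}-2\sqrt A\Big)\\
&=c_0T-N\,\frac{c_1x_\gamma+c_2a_\gamma}{2\sqrt A}+O_\infty\big((T_1+\sqrt\eps)(T+x_\gamma+a_\gamma)\big).
\end{align*}
If $c_1x_\gamma+c_2a_\gamma\le c_0T$, then $\phi'\gtrsim T$ and $\phi''=O(T)$, and we integrate by parts. Otherwise $|\phi''|\gtrsim T$, and we apply van der Corput's lemma. In both cases $|J_N|\lesssim\lambda^{-1}(\lambda T)^{-1/2}$, which implies \eqref{goal} since $\lambda T\ge1$.

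\subsection{Case $\gamma>\gamma_0$ and $t\gtrsim\sqrt\gamma$: the sum over reflections}
Now let $T\ge T_1$. By \eqref{W} and \eqref{grad}, $|\partial_A\Psi_N|\gtrsim|N|+T$ unless $|N|\sim T$. The other values of $N$ contribute $O(h^\infty)$ in total, so we assume $|N|\sim T$. Taylor's formula for $W$ gives
\begin{gather*}
\Psi_N=\frac{\Sigma^3-S^3}3+T\,\mathcal W\Big(A,\frac\Sigma T,\frac ST\Big),\\
\begin{aligned}
\mathcal W(A,\Sigma_1,S_1)&=-A(\Sigma_1-S_1)+\gamma^{-1}W(\gamma A,\gamma x_\gamma\Sigma_1,\gamma a_\gamma S_1)-\tfrac NT\mathcal L(A)\\
&=(c_0-\Sigma_1+S_1)A-\tfrac{4N}{3T}A^{3/2}+\mathrm{aff}+O_\infty(\eps),
\end{aligned}
\end{gather*}
where $\mathrm{aff}$ denotes an affine function of $(\Sigma_1,S_1)$. Since $|\partial_A^2\mathcal W|\sim1$, stationary phase in $A$ gives
\[
J_N=(\lambda T)^{-1/2}I_N+O(h^\infty),\qquad I_N=\int e^{i\lambda\Psi_N^c}B_N\,d\Sigma\,dS,\qquad \Psi_N^c=\frac{\Sigma^3-S^3}3+T\,\mathcal W^c\Big(\frac\Sigma T,\frac ST\Big).
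\]
The amplitude $B_N$ is supported where the critical point $A_c$ belongs to $[\frac12,2]$. On the larger set where $A_c\in[\frac14,4]$, the critical point and the critical value are
\begin{equation}\label{crit}
\sqrt{A_c}=\frac T{2N}(c_0-\Sigma_1+S_1)+O_\infty(\eps),\qquad \mathcal W^c=\frac{T^2}{12N^2}(c_0-\Sigma_1+S_1)^3+\mathrm{aff}+O_\infty(\eps).
\end{equation}
To obtain \eqref{goal}, it remains to prove
\begin{equation}\label{sumN}
\sum_{|N|\sim T}|I_N|\lesssim\lambda^{-3/4}T^{1/4}+T/\lambda .
\end{equation}

\begin{lemma}\label{center}
Let $K$ be fixed and $\eps$ small enough. Then
\[
\Big|\int e^{i\lambda\Psi_N^c}\,\chi_0\big(T|(\Sigma,S)|/K\big)B_N\,d\Sigma\,dS\Big|\lesssim\lambda^{-3/4}T^{1/4}.
\]
\end{lemma}

\begin{proof}
Set $\xi_1=T(\Sigma-S)$ and $\xi_2=T(\Sigma+S)$, which are $O(K)$ on the support. By \eqref{crit}, $T^3\Psi_N^c$ is the sum of
\[
Q=\frac{\xi_1\xi_2^2}4+\frac{1-N^{-2}}{12}\,\xi_1^3+\frac{c_0T^2}{4N^2}\,\xi_1^2
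\]
and of a function whose derivatives of order $j\ge2$ are $O(\eps T^{4-2j})=O(\eps)$. We check the hypotheses of Lemma \ref{A3}. On the support,
\[
Q_{11}-Q_{22}=\frac{c_0T^2-\xi_1}{2N^2}=\frac TN\sqrt{A_c}+O(\eps)
\]
is bounded away from zero, so $Q''\ne0$. For $\tau=(\tau_1,\tau_2)\neq0$, the number
\[
Q'''(\tau,\tau,\partial_1)=\tfrac12\tau_2^2+\tfrac12(1-N^{-2})\tau_1^2
\]
vanishes only if $N=\pm1$ and $\tau_2=0$. In that case $Q_{11}=c_0T^2/2\ne0$, so $\tau\notin\ker Q''$. These conclusions hold on the compact set defined by $|\xi|\lesssim K$, $N^{-2}\in[0,\frac14]\cup\{1\}$, $c_0T^2/N^2\sim1$ and $|Q_{11}-Q_{22}|\gtrsim1$. Lemma \ref{A3}, with parameter $\lambda/T^3$, gives the bound $T^{-2}(\lambda/T^3)^{-3/4}$.
\end{proof}

Let $T_2$ be a large constant. If $T\le T_2$, the sum \eqref{sumN} has a bounded number of terms, and Lemma \ref{center} with $K=5T_2$ covers the whole support of $B_N$. Let $T\ge T_2$. Then $A_c$ varies by $O(1/T)$, so whenever $B_N\neq0$ the formulas \eqref{crit} hold for all $|\Sigma|,|S|\le4$. The phase $\Psi_N^c$ satisfies the hypotheses of Lemma \ref{cubic} with $\kappa=1/T$. Its gradient at the origin is $\nabla_{\Sigma,S}\Psi(A_N,0,0)$, where $A_N$ is the value of $A_c$ at the origin. Lemmas \ref{center} and \ref{cubic} give
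\begin{gather*}
|I_N|\lesssim\lambda^{-3/4}T^{1/4}+\lambda^{-5/6}T^{1/2}\lesssim\lambda^{-3/4}T^{1/4}+T/\lambda\quad\text{for all }N,\\
|I_N|\lesssim\lambda^{-1}m(A_N)^{-1/2}\quad\text{if }m(A_N)\ge K/T .
\end{gather*}
In the first line we used $\lambda^{-5/6}T^{1/2}=(\lambda^{-3/4}T^{1/4})^{2/3}(T/\lambda)^{1/3}$. Now $N/T=W_0(\gamma A_N,0,0)/\mathcal L'(A_N)$ is a Lipschitz function of $A_N$, so the points $A_N$ are at mutual distances $\gtrsim1/T$. We can thus apply \eqref{count} to $\nu=T^{-1}\sum_N\delta_{A_N}$. It shows that $m(A_N)\le K/T$ for only $O(1)$ indices, and that the others contribute $O(T/\lambda)$. This proves \eqref{sumN}, hence \eqref{high} and Proposition \ref{refl}.

\subsection{Completion of the proof of Theorem \ref{main}}
Let $v$ be given by \eqref{defv}. We claim that $\chi_\eps v$ is a test solution with the profile $V$ of Lemma \ref{direct}. Lemmas \ref{direct} and \ref{shift} show that $v$ and $h\nabla v$ are $O(h^\infty)$ on $\supp\nabla\chi_\eps$, which gives (T1). Property (T2) follows from Lemma \ref{direct} for $v_0$. For $v-v_0$, it follows from Lemma \ref{shift} if $r\ge C_0t_*$ and from Proposition \ref{refl} otherwise. Finally, Lemma \ref{shift} at $t=0$ gives
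\[
\|\chi_\eps(v-v_0)(0)\|_{L^1}\lesssim\int h^{-d}(h/r)^{d+1}\,dz\lesssim h/a\to0,
\]
so (T3) follows from Lemma \ref{direct}.

By Proposition \ref{transv}, $u_\infty$ is a function of $Y$ alone. Since $b(\cdot,0)$ is an arbitrary smooth function supported near $\eta_0$, Lemma \ref{orth} and \eqref{profile} show that the Fourier transform of this function vanishes near $\eta_0$. This holds for every $\eta_0\ne0$, so the bounded function $u_\infty$ is constant. This contradicts \eqref{nonconst} and proves Theorem \ref{main}.\qed

\appendix
\section{Two estimates for degenerate oscillatory integrals}\label{app}

\begin{lemma}\label{cubic}
Let $\lambda\ge1$, $0<\kappa\le1$, and let $B$ be an amplitude supported in $[-3,3]^2$. On $[-4,4]^2$, let $\Psi=\frac13(\Sigma^3-S^3)+R$ be real, with $\nabla R(0)=O(1)$ and $\nabla^2R=O_\infty(\kappa)$. Set $m=\min(|\partial_\Sigma R(0)|,|\partial_SR(0)|)$. If $K$ is large enough, depending only on the bounds for $R$, then
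\begin{gather}
\Big|\int e^{i\lambda\Psi}\Big(1-\chi_0\Big(\frac{|(\Sigma,S)|}{K\kappa}\Big)\Big)B\,d\Sigma\,dS\Big|\lesssim\lambda^{-5/6}\kappa^{-1/2},\label{cub1}\\
\Big|\int e^{i\lambda\Psi}B\,d\Sigma\,dS\Big|\lesssim\lambda^{-1}m^{-1/2}\qquad\text{if }m\ge K\kappa .\label{cub2}
\end{gather}
\end{lemma}

\begin{proof}
Consider first a smooth dyadic piece of $B$ supported where $|(\Sigma,S)|\sim\rho$, with $\kappa/\rho$ small. After subdividing it and using the symmetry $(\Sigma,S)\mapsto(-S,-\Sigma)$, we may assume that it is supported in a square on which $|\Sigma|\sim\rho$, so that $|\partial_\Sigma^2\Psi|\sim\rho$. We rescale by $\rho$ and apply stationary phase in $\Sigma$ with parameter $\lambda\rho^3$. The piece equals
\begin{equation}\label{piece}
(\lambda\rho)^{-1/2}\int e^{i\lambda\phi(S)}\tilde B(S)\,dS+O\big(\min(\rho^2,(\lambda\rho)^{-1})\big),
\end{equation}
where $\tilde B$ is bounded and has bounded variation. We take $\tilde B=0$ if $\lambda\rho^3\le1$ or if there is no critical point near the square. The critical point $\Sigma_c(S)$ satisfies $\Sigma_c'=O(\kappa/\rho)$ and $\Sigma_c''=O(\kappa/\rho^2)$. Since $\phi'=-S^2+\partial_SR(\Sigma_c,S)$, we get
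\begin{equation}\label{phi}
\phi'=-S^2+\partial_SR(0)+O(\kappa),\qquad\phi''=-2S+O(\kappa),\qquad\phi'''=-2+O(\kappa/\rho).
\end{equation}
By van der Corput's lemma of order three, \eqref{piece} is $O(\lambda^{-5/6}\rho^{-1/2})$. Summing over dyadic $\rho\gtrsim K\kappa$ gives \eqref{cub1}.

Now let $m\ge K\kappa$ and $\rho_0^2=\max(|\partial_\Sigma R(0)|,|\partial_SR(0)|)\ge m$. We have $|\nabla\Psi|\gtrsim\rho_0^2$ on the disc of radius $\rho_0/2$, and $|\nabla\Psi|\gtrsim\rho^2$ on the annuli of radius $\rho\ge C\rho_0$. One integration by parts bounds their total contribution by $C(\lambda\rho_0)^{-1}\le C\lambda^{-1}m^{-1/2}$. There remain $O(1)$ pieces with $\rho\sim\rho_0$, for which $\kappa/\rho\lesssim K^{-1/2}$, so that \eqref{piece} and \eqref{phi} apply. Where $|S|\ge\sqrt m/2$, we have $|\phi''|\gtrsim\sqrt m$, and the integral in $S$ is $O((\lambda\sqrt m)^{-1/2})$. Where $|S|\le\sqrt m/2$, we have $|\phi'|\ge m/2$ and $\phi'$ is concave, so the integral is $O(\min(\sqrt m,(\lambda m)^{-1}))=O((\lambda\sqrt m)^{-1/2})$. Multiplying by $(\lambda\rho)^{-1/2}\lesssim(\lambda\sqrt m)^{-1/2}$ gives \eqref{cub2}.
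\end{proof}

\begin{lemma}\label{A3}
Let $\mathcal K$ be a compact set of pairs $(Q,\xi)$, where $Q$ is a real polynomial of degree at most three on $\R^2$ and $\xi\in\R^2$. Assume that, for each pair, $Q''(\xi)\ne0$ and the linear form $Q'''(\tau,\tau,\cdot)$ is nonzero for every nonzero $\tau\in\ker Q''(\xi)$. Let $B$ be an amplitude with $\{Q\}\times\supp B\subset\mathcal K$, and let $\Psi$ be real, with $\nabla^2(\Psi-Q)=O_\infty(\eps)$ within a fixed distance of $\supp B$. If $\eps$ is small enough, then uniformly for $\lambda>0$,
\[
\Big|\int e^{i\lambda\Psi}B\,d\xi\Big|\lesssim\lambda^{-3/4}.
\]
\end{lemma}

\begin{proof}
We may assume $\lambda\ge1$. By compactness and a partition of unity, it suffices to work in a small neighborhood of one pair $(Q,\xi^0)$. If $Q''(\xi^0)$ is invertible, stationary phase gives $O(\lambda^{-1})$. Otherwise we choose linear coordinates in which $Q_{11}\ne0$ and $Q_{12}=Q_{22}=0$ at $\xi^0$. By hypothesis, $Q_{222}$ and $Q_{122}$ are not both zero.

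If $|\partial_1\Psi|$ is bounded below on the support, we integrate by parts. If not, the equation $\partial_1\Psi=0$ defines a curve $\xi_1=\xi_1(\xi_2)$ near $\xi^0$, and stationary phase reduces the integral to $\lambda^{-1/2}\int e^{i\lambda\phi(\xi_2)}\tilde B\,d\xi_2+O(\lambda^{-3/2})$, where $\phi'=\partial_2\Psi(\xi_1(\xi_2),\xi_2)$. The derivatives $\phi'''$ and $\phi''''$ are continuous functions of the derivatives of $\Psi$ of orders two to four. For the derivatives of $Q$ at $\xi^0$, implicit differentiation gives $\xi_1'=0$ and $\xi_1''=-Q_{122}/Q_{11}$, hence
\[
\phi'''=Q_{222},\qquad\phi''''=-3Q_{122}^2/Q_{11}.
\]
If the neighborhood and $\eps$ are small, one of $|\phi'''|$, $|\phi''''|$ is therefore bounded below. By van der Corput's lemma, the remaining integral is $O(\lambda^{-1/4})$.
\end{proof}

\end{document}
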